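\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[The polygonal Weinstock inequality with reflex vertices]{The sharp polygonal Weinstock inequality with arbitrarily many reflex vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

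\begin{abstract}
There is an absolute integer $p_0$ such that, for $p\ge p_0$, the regular $p$-gon $R_p$ is the unique maximizer of $J(P)=|\partial P|\sigma_1(P)$, up to similarity, among simple polygons with at most $p$ strictly convex vertices and any number $q$ of reflex vertices. In this range the bound $J(R_{p+\min(q,2)})$ of Cheng and Zhang is thereby replaced by $J(R_p)$, which is optimal for every $q$. The result follows from a stronger inequality of Hersch--Payne type: in the same class, $R_p$ uniquely minimizes $\sigma_1^{-1}+\sigma_2^{-1}$ at fixed perimeter. We also obtain a quadratic stability estimate and, for large $N$, the exact gap between $R_N$ and the $N$-gons that are nonconvex or degenerate. The threshold $p_0$ is not computed, and the finitely many cases $p<p_0$ remain open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral isoperimetry on polygons and reflex vertices}
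Let $\Omega\subset\R^2$ be a bounded Lipschitz domain. Its Steklov eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ are the numbers $\sigma$ for which a nonzero harmonic function satisfies $\partial_\nu u=\sigma u$ on $\partial\Omega$. We consider the scale-invariant quantities
\[
 J(\Omega)=|\partial\Omega|\,\sigma_1,\qquad
 \lambda(\Omega)=\frac{\pi}{|\partial\Omega|}\Bigl(\frac1{\sigma_1}+\frac1{\sigma_2}\Bigr)\le\frac{2\pi}{J(\Omega)} .
\]
For simply connected domains Weinstock \cite{We} proved $J\le2\pi$, and Hersch and Payne \cite{HP} proved the stronger inequality $\lambda\ge1$. The disk attains both bounds.

Write $R_p$ for the regular $p$-gon. Cheng, Gui, Hu, Li and Yao \cite{CGHLY} showed that $\sigma_1(R_p)$ is double, that $J(R_p)$ increases with $p$, and that $J(R_p)=2\pi-4\pi\zeta(3)p^{-3}+O(p^{-4})$. Cheng and Zhang \cite[Theorem~1.1]{CZ} then proved that a simple polygon with $p$ strictly convex and $q$ reflex vertices satisfies
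\begin{equation}\label{eq:CZ}
 J(P)\le J(R_{p+\min(q,2)}).
\end{equation}
In particular, $R_N$ maximizes $J$ among $N$-gons. Luo and Xie \cite{LX} solved the corresponding problem at fixed area for $N\ge5$.

The statement suggested by \eqref{eq:CZ} is that reflex vertices never help:
\begin{equation}\label{eq:goal}
 J(P)\le J(R_p)\qquad\text{for every }q .
\end{equation}
The closest earlier results are also in \cite{CZ}. Theorem~1.4 there gives \eqref{eq:goal} up to an error $O(p^{-5})$, and hence $J(P)<J(R_{p+1})$ for large $p$. Theorem~1.5 there gives \eqref{eq:goal} when $p\ge4$ and the convex prevertices are equally spaced in balanced coordinates. For torsion and the first Dirichlet eigenvalue, Wang \cite{Wa} proved the analogue of \eqref{eq:goal} for $p=3,4$ and left it open for $p\ge5$. The difficulty is that competitors come arbitrarily close to the regular value, so no finite asymptotic expansion can decide the question. Moreover, since $q$ is unbounded, they do not form a finite-dimensional family.

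\subsection{Main results}
We prove \eqref{eq:goal} for all but finitely many $p$, in the stronger Hersch--Payne form.

\begin{thm}[Sharp Weinstock and Hersch--Payne inequalities]\label{thm:main}
There is an absolute integer $p_0$ with the following property. If $p\ge p_0$ and $P$ is a simple polygon with at most $p$ strictly convex vertices and any number of reflex vertices, then
\[
 \lambda(P)\ge\lambda(R_p),\qquad\text{and consequently}\qquad J(P)\le J(R_p).
\]
Equality holds in either inequality if and only if $P$ is similar to $R_p$.
\end{thm}

To our knowledge, the inequality for $\lambda$ is new even for convex polygons. The proof does not use \eqref{eq:CZ}, so it also gives a second proof of the polygonal Weinstock inequality for large $N$.

The proof is quantitative. Suppose that $P$ has exactly $p$ strictly convex vertices. Let $\omega_1(o),\dots,\omega_p(o)$ be the harmonic measures, seen from $o\in P$, of the boundary arcs between consecutive ones, and put
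\[
 \mathcal A(P)=\inf_{o\in P}\sum_{l=1}^p\bigl(p\,\omega_l(o)-1\bigr)^2 .
\]

\begin{thm}[Stability]\label{thm:stab}
There is an absolute $c>0$ such that, for $p\ge p_0$, every such polygon satisfies
\[
 \frac{2\pi}{J(P)}-\frac{2\pi}{J(R_p)}\ge\lambda(P)-\lambda(R_p)\ge c\,p^{-4}\min\{1,\mathcal A(P)\}.
\]
\end{thm}

The point of this estimate is that it has no additive error term.

\begin{cor}\label{cor}
Let $p\ge p_0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For each $q\ge1$, the supremum of $J$ over simple polygons with $p$ strictly convex and $q$ reflex vertices is $J(R_p)$, and it is not attained.
\item Let $N=p+1$. Among simple polygons with at most $N$ sides that are nonconvex or have fewer than $N$ genuine sides, the minimum of $J(R_N)-J(P)$ is exactly $J(R_N)-J(R_{N-1})$. It is attained only by polygons similar to $R_{N-1}$.
\item In the class of Theorem~\ref{thm:main}, $R_p$ also uniquely minimizes $\sigma_1^{-1}+\sigma_2^{-1}$ at fixed area.
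\item The inequality $\lambda(\Omega)\ge\lambda(R_p)$ holds for every Lipschitz Jordan domain bounded by at most $p$ arcs of class $C^1$, each of which is straight or concave.
\end{enumerate}
\end{cor}

Part (ii) replaces the asymptotic formula of \cite[Theorem~1.2]{CZ} by an identity. We expect \eqref{eq:goal} to hold for every $p\ge3$, but we do not prove this. Our argument is perturbative in $1/p$, and we have not computed $p_0$.

\subsection{Mechanisms of the proof}\mbox{}

\smallskip\noindent\emph{1. Removing the reflex vertices.}
Subharmonicity produces many functions $G$ on the circle whose mean against arc length is nonpositive for \emph{every} polygon with prescribed convex prevertices (Lemma~\ref{lem:comparison}). A trial field $T$ with $|T|^2=\text{const}-G$ then has large boundary norm. It remains to estimate its energy, which depends only on the convex prevertices. The lemma is a weighted form of the boundary phase identity of \cite[Lemma~2.4]{CZ}.

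\smallskip\noindent\emph{2. Localization.}
A choice of $G$ that is accurate to order $p^{-4}$ shows that the convex prevertices of a near-minimizer of $\lambda$ are almost equally spaced. This extends to $\lambda$, by a different argument, the part of \cite[Theorem~1.4]{CZ} that we need.

\smallskip\noindent\emph{3. An exact comparison by Cauchy estimates.}
We deform the true eigenfield of $R_p$ into trial fields indexed by the relative gap deviations $\eps$. Their energy is a model term, which gains $p^{-4}|\eps|^2$, plus a remainder of size $O(p^{-4})$. The remainder is invariant under cyclic shifts and extends holomorphically to a complex $\ell^\infty$-ball of fixed radius. These two facts force its variation to be $O\bigl(p^{-4}(p^{-1}+|\eps|_\infty)|\eps|^2\bigr)$, which the gain absorbs. The general plan of localizing and then using cyclic cancellation in a common coordinate appears in the work of Cheng, Gui, Hu and Li \cite{CGHL} on the Dirichlet eigenvalue of convex polygons.

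\subsection{Organization of the paper and conventions}
Section~\ref{sec:conf} contains the basic inequalities, and Section~\ref{sec:reg} treats $R_p$. Localization is proved in Section~\ref{sec:loc}, and the exact trial fields are built in Section~\ref{sec:family}. Section~\ref{sec:proof} completes the proofs.

Throughout, $y=1/p$, $Z=\zeta(3)$ and $j=\lambda(R_p)=2\pi/J(R_p)$. We take $p$ as large as needed. Constants $C$ and implied constants never depend on $p$ or on the polygon.

\section{Conformal coordinates and the comparison inequality}\label{sec:conf}

\subsection{Variational formulation}
Let $m$ be normalized Lebesgue measure on $\T=\partial\D$. Put $\Lambda z^n=|n|z^n$ and
\[
 \E(u,v)=\sum_n|n|\,\widehat u(n)\overline{\widehat v(n)},\qquad
 \E(u)=\E(u,u)=\iint\frac{|u(z)-u(\zeta)|^2}{|z-\zeta|^2}\,dm\,dm .
\]
A Riemann map $\D\to P$ pulls normalized arc length back to a probability measure $\mu=\rho\,dm$. By the Schwarz--Christoffel formula \cite{DT},
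\[
 \rho=|F|,\qquad F(z)=C_P\prod_\xi(1-\bar\xi z)^{-2b_\xi},\qquad b_\xi<\tfrac12,\qquad \sum_\xi b_\xi=1 .
\]
Here $\xi$ runs over the prevertices, and $b_\xi>0$ exactly at the strictly convex ones. Away from the prevertices, $\partial_r\log|F|=-1$ on $\T$.

Write $\mu(u)=\int u\,d\mu$. Let $\mathsf K$ be the compact positive operator that represents the $\mu$-covariance on $H^{1/2}(\T;\R)/\R$, with inner product $\E$. Its eigenvalues are $2\pi/(|\partial P|\sigma_k)$, $k\ge1$, so $2\lambda(P)$ is the sum of the largest two. The Riemann map can be chosen so that $\mu(z)=0$ \cite[Lemma~2.1]{CZ}. We call such coordinates \emph{balanced}.

\begin{lem}\label{lem:var}
For complex $T\in H^{1/2}(\T)$ put
\[
 E=\E(T),\quad E^\circ=\E(T,\bar T),\quad V=\mu(|T|^2)-|\mu(T)|^2,\quad V^\circ=\mu(T^2)-\mu(T)^2 .
\]
If $|E^\circ|<E$, then
\begin{equation}\label{eq:trace}
 \lambda(P)\ge V/E-|E^\circ|\,|V^\circ|/E^2 .
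\end{equation}
In balanced coordinates, every $u\in H^{1/2}(\T)$ satisfies
\begin{equation}\label{eq:moment}
 \Bigl|\mu(u)-\int u\,dm\Bigr|^2\le6\bigl(\lambda(P)-1\bigr)\E(u).
\end{equation}
\end{lem}

\begin{proof}
The compression of $\mathsf K$ to the span of $\Re T$ and $\Im T$ has trace
$2(EV-\Re(E^\circ\overline{V^\circ}))/(E^2-|E^\circ|^2)$.
This number is nonnegative and, by Ky Fan's principle, at most $2\lambda(P)$. Hence \eqref{eq:trace} holds.

Let $\Pi$ be the projection onto the span of $\Re z$ and $\Im z$. Let $u_1,u_2$ be an orthonormal eigenbasis of $\Pi\mathsf K\Pi$ in this span, with eigenvalues $m_1,m_2$. Balance gives $m_1+m_2=2$. Applying Ky Fan's principle to the orthonormal pair $m_k^{-1/2}\mathsf K^{1/2}u_k$, we get
\[
 2\lambda(P)\ge\sum_k\frac{\E(\mathsf Ku_k)}{m_k}
 \ge2+\frac12\sum_k\E\bigl((I-\Pi)\mathsf Ku_k\bigr)
 =2+\sum_{|n|\ge2}\frac{|\widehat\rho(n-1)|^2}{|n|}.
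\]
Since $\widehat\rho(\pm1)=0$, the terms $n\ge3$ give $\sum_{n\ne0}|\widehat\rho(n)|^2/|n|\le6(\lambda(P)-1)$. Now apply Cauchy--Schwarz.
\end{proof}

\subsection{The comparison inequality}
The next lemma is the only place where the count of convex vertices is used.

\begin{lem}\label{lem:comparison}
Let $X\subset\T$ be a finite set containing the strictly convex prevertices of $P$, and let $0\le\beta<1/2$. Let $h$ be real, with $h+2\beta\sum_{\xi\in X}\log|z-\xi|\in C^\infty(\T)$. Let $f\ge0$, $f\not\equiv0$, vanish on $X$ and belong to $W^{1,s}(\T)$ for all $s\in(1,\infty)$ with $2\beta s<1$. On $\T\setminus X$ define
\begin{equation}\label{eq:G}
 G=e^{-h}\bigl(\Lambda f+f(1+\Lambda h)\bigr).
\end{equation}
Then $\mu(G)\le0$, and equality forces $\rho e^{-h}$ to be constant.
\end{lem}

\begin{proof}
Extend $h$ harmonically and write $v=|F|e^{-h}=|U|^2$ with $U$ holomorphic. Then $v$ is a smooth positive function on $\overline\D$ times a finite product $\prod|z-\xi|^{-2\gamma_\xi}$. Here $\gamma_\xi<1/2-\beta$ for $\xi\in X$, and $\gamma_\xi<0$ for $\xi\notin X$. Choose $s$ with $2\beta<1/s<1-2\max_\xi(\gamma_\xi)_+$. Then $U\in H^2(\D)$, $v\in L^{s/(s-1)}(\T)$ and $\Lambda f\in L^s$, while $f(z)=O(\dist(z,X)^{1-1/s})$.

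The Poisson kernel $P_r$ is at least $(1-r)/(1+r)$. Therefore
\[
 P_rv(z)-v(rz)=\int P_r(z,\zeta)\,|U(\zeta)-U(rz)|^2\,dm(\zeta)\ge\frac{1-r}{1+r}\Var_m(U).
\]
Multiply by $f/(1-r)$, integrate, and use the symmetry of $P_r$:
\[
 \int v\,\frac{P_rf-f}{1-r}\,dm+\int f(z)\,\frac{v(z)-v(rz)}{1-r}\,dm\ge\frac12\Var_m(U)\int f\,dm .
\]
As $r\uparrow1$, the first quotient tends to $-\Lambda f$ in $L^s$. The second tends almost everywhere to $\partial_rv=-v(1+\Lambda h)$. It is dominated by a multiple of $1+\sum_\xi|z-\xi|^{-1-2\gamma_\xi}$, whose product with $f$ is integrable by the choice of $s$. Hence $-\mu(G)\ge\frac12\Var_m(U)\int f\,dm$.
\end{proof}

\subsection{Rescaling and the model functional}
Write $z=e^{2\pi ix/p}$ with $x\in\R/p\Z$. Let $\av u$ be the mean of $u$, and put
\[
 \|u\|_2=\av{|u|^2}^{1/2},\qquad \|u\|_*=\|u\|_\infty+\|u'\|_2,\qquad A=y\Lambda,\qquad S(x)=\frac p\pi\sin\frac{\pi x}p .
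\]
The norm $\|\cdot\|_*$ is submultiplicative. We have $A^2=-(2\pi)^{-2}\partial_x^2$ and $\E(u,v)=p\av{\bar v\,Au}$, so $|\E(u,v)|\le p\|u\|_*\|v\|_*$. Also
\begin{equation}\label{eq:A}
 Au(x)=\frac1{4\pi^2}\int_{-p/2}^{p/2}\frac{2u(x)-u(x+s)-u(x-s)}{S(s)^2}\,ds .
\end{equation}
On $1$-periodic functions, $Ae^{2\pi inx}=|n|e^{2\pi inx}$. We use three such functions:
\[
 L=-2\log|2\sin\pi x|,\qquad g=2\sum_{n\ge1}\frac{\cos2\pi nx}{n^2},\qquad
 \Phi=4\sum_{n\ge1}\frac{1-\cos2\pi nx}{n^3}.
\]
They satisfy $A\Phi=-2g$ and $Ag=L$, and $AL=-1$ off $\Z$. Moreover $\Phi>0$ off $\Z$, $\Phi|_{(0,1)}\in H^2_0(0,1)$, and $\Phi=O(x^2|\log|x||)$ near $0$. The \emph{model functional} is
\[
 \LL(\phi)=\av\phi-\frac y4\,\E(A\phi),\qquad\text{so that}\quad\LL(\Phi)=2Z .
\]
The profile $\Phi$ and the half-strip argument below are taken from \cite[Lemma~2.5]{CZ}. A function on $(0,1)$ is called \emph{symmetric} if it is invariant under $v\mapsto1-v$.

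\begin{lem}\label{lem:strip}
Divide $\R/p\Z$ into intervals $[x_l,x_l+\ell_l]$. Let $\phi(x_l+\ell_lv)=\phi_l(v)$, where each $\phi_l\in H_0^2(0,1)$ is real and symmetric. Then
\[
 p\,\LL(\phi)\ge\sum_l\Bigl(2Z\ell_l^4-\ell_l^{-2}\bigl\|(\phi_l-\ell_l^3\Phi)''\bigr\|_{L^2(0,1)}^2\Bigr).
\]
\end{lem}

\begin{proof}
Expand $\phi_l=\sum_{n\ge1}u_{ln}(1-\cos2\pi nv)$. On the $l$-th interval, $\phi'/2\pi=\sum_n(nu_{ln}/\ell_l)\sin2\pi nv$. Extend the $n$-th term to height $t>0$ by the factor $e^{-2\pi nt/\ell_l}$. These extensions vanish on the vertical rays over the points $x_l$, so they fit together on the half-cylinder. Dirichlet's principle gives $\E(A\phi)=\E(\phi'/2\pi)\le\sum n^3u_{ln}^2/(2\ell_l^2)$. Therefore
\[
 p\,\LL(\phi)\ge\sum_{l,n}\Bigl(\ell_lu_{ln}-\frac{n^3u_{ln}^2}{8\ell_l^2}\Bigr)
 =\sum_{l,n}\Bigl(\frac{2\ell_l^4}{n^3}-\frac{n^3}{8\ell_l^2}\Bigl(u_{ln}-\frac{4\ell_l^3}{n^3}\Bigr)^2\Bigr).
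\]
Parseval's identity finishes the proof.
\end{proof}

\section{The eigenfield of the regular polygon}\label{sec:reg}

We use the following facts from \cite{CGHLY}; see also \cite[Section~3.1]{CZ}. The density of $R_p$ is $w=e^{yL}/\av{e^{yL}}$. Its Fourier coefficients in the basis $e^{2\pi inx}$ satisfy
\[
 w_0=1,\qquad w_{-n}=w_n,\qquad \frac{w_{n+1}}{w_n}=\frac{n+y}{n+1-y}\quad(n\ge0).
\]
The first eigenvalue is double, and it has a complex eigenfunction $T_*=z\psi$ with $\psi=\sum_nc_ne^{2\pi inx}$ and all $c_n>0$. We normalize $\E(T_*)=\sum|1+pn|c_n^2=1$. The eigenvalue equation reads
\begin{equation}\label{eq:eig}
 j\,|1+pn|\,c_n=\av{w\psi\,e^{-2\pi inx}},\qquad\text{and hence}\quad\av{w|\psi|^2}=j .
\end{equation}
Weinstock's inequality gives $j\ge1$. Put $G_*=j-|\psi|^2$.

\begin{lem}\label{lem:reg}
As $p\to\infty$,
\begin{equation}\label{eq:regexp}
 \|\psi-1-y^2g\|_*=O(y^3),\qquad j=1+2Zy^3+q_*y^4+O(y^5),
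\end{equation}
where $q_*=\av{L^2g+g^2}$. There is a $1$-periodic function $\phi_*\ge0$, vanishing on $\Z$ and lying in $W^{1,s}$ for $1<s<p/2$, such that
\begin{equation}\label{eq:phistar}
 y^2A\phi_*=wG_*,\qquad\|\phi_*-\Phi\|_*=O(y).
\end{equation}
\end{lem}

The expansion of $j$ is known, with $q_*=8\zeta(4)$ \cite{CGHLY}; we need $q_*$ in the form above. The sign of $\phi_*$ comes from the positivity observed in \cite[Lemma~5.1]{CZ}.

\begin{proof}
In $L^2$ we have $w=1+yL+\frac12y^2(L^2-\av{L^2})+O(y^3)$. Since $w,\psi\in L^4$, equation \eqref{eq:eig} shows that $\psi\in H^1$ and that
\[
 \|\psi-c_0\|_*\le Cy\|w\psi-c_0\|_2\le Cy\bigl(y+\|\psi-c_0\|_*\bigr).
\]
Thus $\|\psi-c_0\|_*=O(y^2)$, and the normalization gives $c_0=1+O(y^3)$. The equation for $n=0$ is
\begin{equation}\label{eq:zero}
 (j-1)c_0=\av{(w-1)(\psi-c_0)},
\end{equation}
so $j=1+O(y^3)$. For $n\ne0$ we have $|1+pn|^{-1}=y|n|^{-1}-y^2\operatorname{sgn}(n)n^{-2}+O(y^3|n|^{-1})$. Inserting $w\psi=1+yL+O(y^2)$ in \eqref{eq:eig} gives the first estimate in \eqref{eq:regexp}. It follows that $w\psi=\text{const}+yL+y^2(\frac12L^2+g)+O(y^3)$ in $L^2$. A second insertion gives
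\[
 \psi-c_0=y^2g+y^3\bigl(A^{-1}(\tfrac12L^2+g)+g_1\bigr)+O(y^4),
\]
where $A^{-1}$ acts on the nonconstant modes and $g_1$ is odd. Substitute this in \eqref{eq:zero}, and use $\av{Lg}=2Z$ and $A^{-1}L=g$, to obtain the expansion of $j$.

Next, $|\psi|^2=\sum_{n\ge0}d_n\cos2\pi nx$ with summable $d_n>0$. By \eqref{eq:eig}, $G_*=\sum_{n\ge1}d_n(w_n-\cos2\pi nx)$. So $wG_*$ has mean zero, and its $k$-th Fourier coefficient is
\[
 -\frac12\sum_{n\ge1}d_n\,(w_{k-n}+w_{k+n}-2w_kw_n),\qquad k\ge1 .
\]
The ratios $w_{n+1}/w_n$ increase and are less than $1$. Hence $w_{k-n}\ge w_{k+n}\ge w_kw_n$, and these coefficients are nonpositive. The solution of $y^2A\phi_*=wG_*$ with $\phi_*(0)=0$ is therefore a nonnegative combination of the functions $1-\cos2\pi kx$. It lies in $W^{1,s}$ for $1<s<p/2$, because $w\in L^s$. Finally, $wG_*=-2y^2g+O(y^3)$ in $L^2$, which gives $\|\phi_*-\Phi\|_*=O(y)$.
\end{proof}

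Since $g$ is real, we may write $\psi=|\psi|e^{i\alpha_*}$ with
\begin{equation}\label{eq:alphastar}
 \|\alpha_*\|_*=O(y^3),\qquad\|G_*+2y^2g\|_*=O(y^3).
\end{equation}

\section{Localization of the convex prevertices}\label{sec:loc}

A \emph{marking} of $P$ is a set of $p$ boundary points that contains all its strictly convex vertices. Their preimages divide $\R/p\Z$ into \emph{gaps}, of lengths $\ell_0,\dots,\ell_{p-1}$ with sum $p$.

\begin{prop}\label{prop:loc}
Let $0<\delta<1$, and let $p$ be sufficiently large in terms of $\delta$. If a marked polygon satisfies $\lambda(P)\le j+\delta y^4$, then $\sum_l(\ell_l-1)^2\le\delta$ in balanced coordinates.
\end{prop}

\begin{proof}
In this proof, constants may depend on $\delta$.

\smallskip\noindent\emph{Step 1: a cutoff.}
For a $1$-periodic function $\eta_0$ with $\eta_0|_{(0,1)}\in C_c^\infty(0,1)$, put
\[
 q(\eta_0)=\bigl\langle(2L\eta_0-\eta_0^2)g+g^2+(L-\eta_0)\Phi(1+A\eta_0)\bigr\rangle .
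\]
Let $\eta_0$ be $L$ times a standard cutoff that vanishes within distance $\kappa/2$ of $\Z$ and equals $1$ beyond distance $\kappa$. Then $\|A\eta_0\|_\infty=O(\kappa^{-2}|\log\kappa|)$ and $\av{|L-\eta_0|\Phi}=O(\kappa^3\log^2\kappa)$. So $q(\eta_0)\to q_*$ as $\kappa\to0$. Fix $\eta_0$ with $q(\eta_0)>q_*-\delta$.

\smallskip\noindent\emph{Step 2: the trial field.}
Cut each gap longer than $4$ into equal \emph{cells} with length in $[2,4]$, and regard every other gap as one cell. Put $\Sigma=\sum_{\rm cells}\ell^4-p$, and write $p=\sum_l(4\ell_l-3)$. An uncut gap contributes $\ell_l^4-4\ell_l+3\ge3(\ell_l-1)^2$ to $\Sigma$, and a cut gap contributes at least $4\ell_l$. It therefore suffices to prove $\Sigma\le3\delta$.

On a cell of length $\ell$ with unit coordinate $v$, set $\phi=\ell^3\Phi(v)$. Set $\eta=\eta_0(v)$ if $\ell\ge1/2$, and $\eta=0$ otherwise. Each cell satisfies $\int|\phi''|^2dx\le C\ell$, so $\phi'$ is uniformly $\frac12$-H\"older. By \eqref{eq:A}, the functions $\phi,A\phi,\eta,A\eta$ are bounded in $\|\cdot\|_*$. Apply Lemma~\ref{lem:comparison} with $X$ the set of cell endpoints, $\beta=0$, $f=y^3\phi$ and $h=y\eta$. We obtain $\mu(G)\le0$ for
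\[
 G=y^2e^{-y\eta}\bigl(A\phi+y\phi(1+A\eta)\bigr).
\]
Let $a=\sqrt{1-G}$ and $T=za$, so that $\mu(|T|^2)\ge1$. In the norm $\|\cdot\|_*$,
\[
 a=1-\tfrac12y^2A\phi-\tfrac12y^3G_1+O(y^4),\qquad G_1=\phi(1+A\eta)-\eta A\phi .
\]
Using the symmetry of $A$, we find
\begin{align*}
 \av G&=y^3\av\phi+y^4\bigl\langle\tfrac12\eta^2A\phi-\eta\phi(1+A\eta)\bigr\rangle+O(y^5),\\
 \E(a)&=\tfrac14y^4\E(A\phi)+\tfrac12y^4\av{G_1A^2\phi}+O(y^5),\\
 \Var_m(a)&=\tfrac14y^4\av{(A\phi)^2}+O(y^5).
\end{align*}
Since $a$ is real, $\E(T)=\E(a)+\av a^2=\E(a)+1-\av G-\Var_m(a)$. Hence
\begin{equation}\label{eq:locenergy}
 1-\E(T)=y^3\LL(\phi)+y^4\mathcal Q+O(y^5),
\end{equation}
where
\[
 \mathcal Q=\bigl\langle\tfrac12\eta^2A\phi-\eta\phi(1+A\eta)-\tfrac12G_1A^2\phi+\tfrac14(A\phi)^2\bigr\rangle=O(1).
\]

\smallskip\noindent\emph{Step 3: the spectral bound.}
For $k=1,2$ we have $\av{z^kA\phi}=ky\av{z^k\phi}$, and so $\av{z^k(a-1)}=O(y^3)$. Put $W=T-z$; then $\E(W)=O(y^3)$. By hypothesis $\lambda(P)-1=O(y^3)$. Thus \eqref{eq:moment} gives
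\[
 \mu(T)=\mu(W)=O(y^3),\qquad V^\circ=\mu(z^2)+O(y^2)=O(y^{3/2}).
\]
Also $E^\circ=2\av{zW}+\E(W,\overline W)=O(y^3)$. From \eqref{eq:trace} and $1/E\ge2-E$ we get $\lambda(P)-1\ge1-\E(T)-O(y^{9/2})$. Lemma~\ref{lem:strip} gives $\LL(\phi)\ge2Z(1+y\Sigma)$. Comparing \eqref{eq:locenergy} with the hypothesis and \eqref{eq:regexp}, we conclude that
\begin{equation}\label{eq:Sigma}
 2Z\,\Sigma\le\delta+q_*-\mathcal Q+O(y^{1/2}).
\end{equation}
In particular $\Sigma=O(1)$.

\smallskip\noindent\emph{Step 4: the limit of $\mathcal Q$.}
Fix $M\ge1$ and $\kappa\in(0,1/2)$. Call a cell \emph{good} if it and the $M$ cells on either side have length within $\kappa$ of $1$. Since $\Sigma=O(1)$, the number of other cells is bounded independently of $p$. They contribute $O_{M,\kappa}(y)$ to $\mathcal Q$.

On a good cell we have $\phi=\ell^3\Phi$, $A^2\phi=-2\ell L$ and $\eta=\eta_0$ in the unit coordinate. The integrands in \eqref{eq:A} for $\phi$ and $\eta$ are dominated by $C\min\{|s|^{-1/2},s^{-2}\}$. Hence $A\phi$ and $A\eta$ are uniformly close to $-2g$ and $A\eta_0$ on a good cell, provided that $M$ and $p$ are large and $\kappa$ is small. Substituting $\phi=\Phi$ and $\eta=\eta_0$ in the formula for $\mathcal Q$ gives exactly $q(\eta_0)$. So $\mathcal Q\to q(\eta_0)$ as $p\to\infty$, uniformly in $P$. Now \eqref{eq:Sigma} gives $2Z\Sigma\le3\delta$ for large $p$.
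\end{proof}

\section{A holomorphic family of trial fields}\label{sec:family}

\subsection{Construction}
Fix a real symmetric $\vartheta\in C_c^\infty(0,1)$ with integral $1$, and let $\Xi(v)=\int_0^v\vartheta$. The function $\Phi_1=3\Phi+(\Xi-v)\Phi'$ is symmetric and lies in $H_0^2(0,1)$. Fix a real symmetric $\chi\in C_c^\infty(0,1)$ with $\|(\chi-\Phi_1)''\|_{L^2(0,1)}\le1$.

Let $\mathcal V=\{\eps\in\C^{\Z/p\Z}:\sum_l\eps_l=0\}$, with Euclidean norm $|\eps|$ and maximum norm $|\eps|_\infty$. The parameters range over
\[
 \mathcal U=\{(\eps,\gamma)\in\mathcal V\times\C^2:\ |\eps|_\infty<r,\ |\gamma|<r\},
\]
where the absolute constant $r$ is fixed below. For $t\in\R/p\Z$ define
\[
 \chi_\eps(t)=\sum_l\eps_l\chi(t-l),\qquad\Theta'(t)=1+\sum_l\eps_l\vartheta(t-l),\qquad\av{\Theta-t}=0 .
\]
For real $\eps$, the change of variable $x=\Theta(t)$ sends the integers to $p$ points with gaps $1+\eps_l$. In this section, $\av\cdot$, $A$, the norms, and the functions $L,g,\Phi,w,\phi_*,G_*,\alpha_*$ all refer to the variable $t$. We write
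\[
 \theta=2\pi y\Theta(t),\qquad z=e^{i\theta},\qquad dm=y\Theta'\,dt,\qquad\Delta u=u(t)-u(s),\qquad d=\dist(t,s).
\]
The functions $z^{\pm1}$ remain uniformly bounded for complex $\eps$.

For $|t-s|\le p/2$ we have $\Delta\Theta=(t-s)(1+O(r))$. The smooth periodic function $Q(t,s)=S(\Delta\Theta)/S(t-s)$ is therefore $1+O(r)$. Fix $r$ so that $|Q-1|\le1/2$; on the diagonal this gives $|\Theta'-1|\le1/2$. Put
\[
 N(t,s)=\frac{\Theta'(t)\Theta'(s)}{S(\Delta\Theta)^2},\qquad
 k(t,s)=N(t,s)-\frac1{S(t-s)^2}=\partial_t\partial_s\log Q .
\]
Then $|N|\le Cd^{-2}$ and $|k|+|\partial_tk|\le C(1+d)^{-2}$. For $d\le1$ the second bound holds because $Q$ has bounded derivatives, and for $d\ge1$ it follows by differentiating $N$. Define
\[
 Ku(t)=-\frac1{2\pi^2}\int k(t,s)u(s)\,ds,\qquad
 \B(u,v)=\frac1{4\pi^2}\iint\Delta u\,\Delta v\,N\,dt\,ds .
\]
The kernel $k$ is symmetric, $K1=0$, and $\|Ku\|_{C^1}\le C\sup_t\int_t^{t+1}|u|$. For real $\eps$, changing variables in the double integral for $\E$ shows that $\B(u,\bar v)=\E(u,v)$. It also shows that $y\Lambda$ becomes $(A+K)/\Theta'$.

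Set
\[
 \phi^0=\Phi+\chi_\eps,\qquad\Gamma=\frac{(A+K)\phi^0}{\Theta'},\qquad
 \LL_\eps=\av{\phi^0\Theta'}-\frac y4\B(\Gamma,\Gamma).
\]
For real $\eps$, this is the model functional of $\phi^0\circ\Theta^{-1}$.

\begin{lem}\label{lem:gain}
We have $\LL_0=2Z$. If $\eps\in\mathcal V$ is real and $|\eps|_\infty$ is below an absolute constant, then $\LL_\eps\ge2Z+2y|\eps|^2$.
\end{lem}

\begin{proof}
On the $l$-th gap the profile is $\phi_l(u)=\Phi(v)+\eps_l\chi(v)$, where $(1+\eps_l)u=v+\eps_l\Xi(v)$. It is symmetric, and near $u=0$ it equals $\Phi((1+\eps_l)u)$. Thus it depends smoothly on $\eps_l$ in $H_0^2(0,1)$. The difference $\phi_l-(1+\eps_l)^3\Phi$ vanishes at $\eps_l=0$, and its derivative there is $\chi-\Phi_1$. For small $\eps_l$, the $l$-th term in Lemma~\ref{lem:strip} is therefore at least
\[
 2Z(1+4\eps_l+3\eps_l^2)-3\eps_l^2 .
\]
Sum over $l$.
\end{proof}

Now let $\phi=\phi_*+\chi_\eps$ and define
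\begin{gather}
 G=\frac1{\Theta'}\Bigl(G_*+y^2w^{-1}(A\chi_\eps+K\phi)+y^3w^{-1}\phi\,(\Theta'-1+KL)\Bigr),\label{eq:Geps}\\
 a=\sqrt{j-G},\qquad\alpha=\alpha_*+y^2(\gamma_1\cos2\theta+\gamma_2\sin2\theta),\qquad
 T^\pm=a\,e^{\pm i(\theta+\alpha)} .\notag
\end{gather}
For real parameters $T^-=\overline{T^+}$. In that case \eqref{eq:phistar} and $AL=-1$ show that $G$ is the function \eqref{eq:G} with $f=y^3\phi$ and $h=\log w$. At the origin, $T^+=T_*$. The parameter $\gamma$ changes only the phase; it will be used to make $E^\circ$ vanish.

\subsection{Uniform estimates for complex parameters}

\begin{prop}\label{prop:complex}
The functions $\LL_\eps$, $E=\B(T^+,T^-)$ and $E^\circ=\B(T^+,T^+)$ are holomorphic on $\mathcal U$. Uniformly on $\mathcal U$,
\[
 E=c_p-y^3\LL_\eps+O(y^4),\qquad E^\circ=iy^2(\gamma_1+i\gamma_2)+O(y^3),\qquad\|T^+-z\|_\infty=O(y^2),
\]
where $c_p$ depends only on $p$.
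\end{prop}

\begin{proof}
All integrands are holomorphic in the parameters. The estimates below bound the integrals of their moduli, so the integrals are holomorphic too. In particular, identities between these integrals extend from real parameters to all of $\mathcal U$.

\smallskip\noindent\emph{Step 1: the amplitude.}
The factor $w^{-1}$ is not in $H^1$, so we use the weaker norm
\[
 [u]=\|u\|_2+\sup_{0<\tau\le1}\tau^{-1/2-y}\,\|u(\cdot+\tau)-u\|_2 .
\]
It satisfies $[u]\le C\|u\|_*$, $[uv]\le C[u]\,\|v\|_{C^1}$ and $[uv]\le\|u\|_\infty[v]+\|v\|_\infty[u]$. Integrating first in $s$ and then in $\tau=t-s$ gives
\begin{equation}\label{eq:forms}
 \iint\frac{|\Delta u|\,|\Delta v|}{d^2}\,dt\,ds\le Cp\,\min\bigl\{\|u\|_*[v],\ p\,[u][v]\bigr\}.
\end{equation}
The function $w^{-1}=\av{e^{yL}}|2\sin\pi t|^{2y}$ is uniformly bounded. By the mean value theorem,
\[
 |w^{-1}(t+\tau)-w^{-1}(t)|\le Cy\,\bigl(\dist(t,\Z)+\tau\bigr)^{2y}\,|L(t+\tau)-L(t)| .
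\]
By scaling, the right side has $L^2$ norm $O(y\tau^{1/2+2y})$. Hence $[w^{-1}-1]=O(y)$.

The functions $A\chi_\eps$, $K\phi$, $KL$ and $(\Theta')^{\pm1}$ are bounded in $C^1$. Thus $\|\Gamma\|_*=O(1)$ and $\|G\|_\infty=O(y^2)$, and the bound for $T^+-z$ follows. Moreover,
\begin{multline*}
 \Theta'(G-y^2\Gamma)=(G_*+2y^2g)+y^2(w^{-1}-1)(A\chi_\eps+K\phi)\\
 +y^2K(\phi_*-\Phi)+y^3w^{-1}\phi\,(\Theta'-1+KL).
\end{multline*}
By \eqref{eq:phistar} and \eqref{eq:alphastar}, each term is $O(y^3)$ in the norm $[\,\cdot\,]$. On the range of $G$, the function $u\mapsto\sqrt{j-u}-1+u/2$ is $O(y^3)$ and has derivative $O(y^2)$. Therefore
\begin{equation}\label{eq:a}
 \bigl[a-1+\tfrac12y^2\Gamma\bigr]=O(y^3).
\end{equation}
By \eqref{eq:forms}, it follows that
\begin{equation}\label{eq:Baa}
 \B(a,a)=\tfrac14y^4\B(\Gamma,\Gamma)+O(y^4),\qquad\iint|\Delta a|^2d^{-2}\,dt\,ds=O(y^3).
\end{equation}

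\smallskip\noindent\emph{Step 2: the phase.}
The part of $\alpha$ containing $\gamma$ is $O(y^3)$-Lipschitz in $t$. Together with \eqref{eq:alphastar}, this gives
\begin{equation}\label{eq:phase}
 \iint|\Delta\alpha|^2d^{-2}\,dt\,ds=O(y^4).
\end{equation}
We have $\Delta T^+\Delta T^-=(\Delta a)^2+4a(t)a(s)\sin^2\frac{\Delta\theta+\Delta\alpha}2$, and $N\,dt\,ds/\pi^2=dm\,dm/\sin^2\frac{\Delta\theta}2$. Hence
\[
 E=\B(a,a)+\iint a(t)a(s)\Bigl(\cos\frac{\Delta\alpha}2+\cot\frac{\Delta\theta}2\,\sin\frac{\Delta\alpha}2\Bigr)^2dm\,dm .
\]
Put $D=\Delta\alpha\cot\frac{\Delta\theta}2$. The square in the integrand is $1+D+O(y^4+|D|^2)$. Since $|D|\le Cp|\Delta\alpha|/d$, estimate \eqref{eq:phase} gives $\iint|D|^2\,|dm|\,|dm|=O(y^4)$. Also $\iint D\,dm\,dm=0$, because for real parameters the cotangent has principal value integral zero. As $\|a-1\|_\infty=O(y^2)$, we obtain
\begin{equation}\label{eq:E1}
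 E=\B(a,a)+\Bigl(\int a\,dm\Bigr)^2+O(y^4)=\B(a,a)+j-\int G\,dm+O(y^4).
\end{equation}

\smallskip\noindent\emph{Step 3: the mean of $G$.}
Insert $w^{-1}=1-yL+O(y^2)$, valid in $L^1$, into \eqref{eq:Geps}. We have
\[
 \av{A\chi_\eps+K\phi}=0,\qquad\av{LA\chi_\eps}=-\av{\chi_\eps},\qquad\av{LK\phi}=\av{\phi KL},
\]
where the second identity holds because $\chi_\eps$ vanishes near $\Z$. The two terms $\av{\phi KL}$ cancel, and
\begin{align*}
 \int G\,dm=\av{G\Theta'}&=\av{G_*}+y^3\av{\chi_\eps+\phi(\Theta'-1)}+O(y^4)\\
 &=\av{G_*}-y^3\av\Phi+y^3\av{\phi^0\Theta'}+O(y^4).
\end{align*}
With \eqref{eq:Baa} and \eqref{eq:E1}, this proves the formula for $E$, where $c_p=j-\av{G_*}+y^3\av\Phi$.

\smallskip\noindent\emph{Step 4: the formula for $E^\circ$.}
Let $W=T^+-z=z(ae^{i\alpha}-1)$. Then $|\Delta W|\le C(|\Delta a|+|\Delta\alpha|+y^3d)$, so $\B(W,W)=O(y^3)$. The following identities are clear for real parameters:
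\[
 \B(z,z)=0,\qquad\B(z,W)=\int zW\,dm,\qquad\int z^2\Gamma\,dm=2y\int z^2\phi^0\,dm .
\]
They hold on $\mathcal U$ by continuation. Together with \eqref{eq:a} and \eqref{eq:alphastar} they give
\[
 E^\circ=-y^2\int z^2\Gamma\,dm+2i\int z^2\alpha\,dm+O(y^3)=iy^2(\gamma_1+i\gamma_2)+O(y^3).\qedhere
\]
\end{proof}

\subsection{Cyclic symmetry and the exact comparison}
The error $O(y^4)$ just obtained is larger than the gain $2y^4|\eps|^2$ when $\eps$ is small. The next lemma shows that its variation is much smaller.

\begin{lem}\label{lem:cauchy}
Let $\mathcal R$ be holomorphic on $\{\eps\in\mathcal V:|\eps|_\infty<r\}$, invariant under the cyclic shift, and bounded by $M$. Then, for $|\eps|_\infty\le r/2$,
\[
 |\mathcal R(\eps)-\mathcal R(0)|\le2M\bigl(r^{-2}y+r^{-3}|\eps|_\infty\bigr)|\eps|^2 .
\]
\end{lem}

\begin{proof}
Let $\mathcal R_n$ be the homogeneous Taylor term of degree $n$. Cauchy's estimate on complex lines gives $|\mathcal R_n(\eps)|\le M(|\eps|_\infty/r)^n$. So the terms with $n\ge3$ sum to at most $2Mr^{-3}|\eps|_\infty^3$ in modulus.

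Each $\mathcal R_n$ is shift invariant. Thus $\mathcal R_1$ is a multiple of $\sum_l\eps_l$, and it vanishes. Write $\eps_l=\sum_{n=1}^{p-1}\widehat\eps_ne^{2\pi inl/p}$. Invariance gives $\mathcal R_2=\sum_n q_n\widehat\eps_n\widehat\eps_{p-n}$, where we may take $q_n=q_{p-n}$. Evaluating at $\eps_l=\cos(2\pi nl/p)$ shows that $|q_n|\le2Mr^{-2}$. Finally, $\sum_n|\widehat\eps_n|^2=y|\eps|^2$.
\end{proof}

\begin{prop}\label{prop:fields}
There is an absolute $r_1\in(0,1)$ such that the following holds for large $p$. For each real $\eps\in\mathcal V$ with $|\eps|_\infty\le r_1$ there is a function $T_\eps\in H^{1/2}(\T)\cap C(\T)$, depending continuously on $\eps$ in the uniform norm, with
\[
 \|T_\eps-z\|_\infty\le Cy^2,\qquad\E(T_\eps,\overline{T_\eps})=0,\qquad\E(T_\eps)\le1-y^4|\eps|^2 .
\]
If the strictly convex prevertices of $P$ are among the points $e^{2\pi i\Theta(l)/p}$, $l\in\Z$, then $\mu(|T_\eps|^2)\ge j$. When $\eps=0$, equality forces $\rho=w$.
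\end{prop}

\begin{proof}
The frequencies of $T_*$ are congruent to $1$ modulo $p$, so $E^\circ(0,0)=0$. By Proposition~\ref{prop:complex} and Cauchy's estimate, the function $y^{-2}E^\circ-i(\gamma_1+i\gamma_2)$ is $O(y)$-Lipschitz on $\frac12\mathcal U$, in the norm $|\eps|_\infty+|\gamma|$. The contraction principle then gives, for real $\eps$ with $|\eps|_\infty\le r/4$, a continuous solution $\gamma(\eps)\in\R^2$ of $E^\circ(\eps,\gamma)=0$. It satisfies $|\gamma(\eps)|\le Cy|\eps|_\infty$. Let $T_\eps$ be $T^+$ at $(\eps,\gamma(\eps))$, regarded as a function of $z$.

Put $\mathcal R=E+y^3\LL_\eps-c_p$. It is holomorphic and $O(y^4)$ on $\mathcal U$. Shifting $\eps$ replaces $\Theta(t)$ by $\Theta(t+1)-1$. If $\gamma$ is rotated through the corresponding angle $4\pi y$ at the same time, then $T^\pm(t)$ is replaced by $e^{\mp2\pi iy}T^\pm(t+1)$. So $\mathcal R$ is invariant under this combined map.

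In particular $\mathcal R(\cdot,0)$ is shift invariant, and $\partial_\gamma\mathcal R(0,0)=0$. Cauchy's estimate for the second derivatives gives
\[
 |\mathcal R(\eps,\gamma(\eps))-\mathcal R(\eps,0)|\le Cy^4|\gamma(\eps)|\bigl(|\eps|_\infty+|\gamma(\eps)|\bigr)\le Cy^5|\eps|^2 .
\]
Since $E(0,0)=\E(T_*)=1$, Lemmas~\ref{lem:gain} and~\ref{lem:cauchy} yield
\[
 \E(T_\eps)\le1-2y^4|\eps|^2+Cy^4\bigl(y+|\eps|_\infty\bigr)|\eps|^2 .
\]
This is at most $1-y^4|\eps|^2$ when $r_1$ is small and $p$ is large.

By Lemma~\ref{lem:reg}, $\phi_*$ is nonnegative and is bounded below on the support of $\chi$ by a positive absolute constant. After decreasing $r_1$, we have $\phi=\phi_*+\chi_\eps\ge0$, and $\phi$ vanishes on $\Z$. Since $\Theta$ is a smooth diffeomorphism, Lemma~\ref{lem:comparison} applies with $\beta=y$, $f=y^3\phi\circ\Theta^{-1}$ and $h=\log w\circ\Theta^{-1}$. Hence $\mu(|T_\eps|^2)=j-\mu(G)\ge j$, and the equality case follows from the same lemma.
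\end{proof}

\section{Proof of the main theorem and its consequences}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:stab}]
Put $\delta=r_1^2/4$, and choose a marking of $P$ by $p$ points. If $\lambda(P)>j+\delta y^4$, both theorems hold for $P$, with $c=\delta$. We may therefore assume $\lambda(P)\le j+\delta y^4$. In balanced coordinates, Proposition~\ref{prop:loc} gives $|\ell_l-1|\le r_1/2$ for all $l$, and \eqref{eq:moment} gives $\mu(z^2)=O(y^{3/2})$.

It remains to center the trial field. We use the topological argument of Weinstock \cite{We} and Hersch \cite{He}. Let $C_1$ be a large absolute constant. For $|\zeta|\le C_1y^2$, change coordinates by $z\mapsto(z-\zeta)/(1-\bar\zeta z)$, and denote the new measure by $\mu_\zeta$. Each gap length is multiplied by $1+O(C_1y^2)$. So the new gaps are $1+\eps_l(\zeta)$, with $|\eps(\zeta)|_\infty\le r_1$ for large $p$.

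A unique rotation $\omega(\zeta)\in\T$ takes the points $e^{2\pi i\Theta(l)/p}$ to the correspondingly labelled marked points. Put $T^\zeta(z)=\omega\,T_{\eps(\zeta)}(\bar\omega z)$. This function depends continuously on $\zeta$, and $\|T^\zeta-z\|_\infty\le Cy^2$ with $C$ independent of $C_1$. Since $\mu(z)=0$,
\[
 \zeta+\mu_\zeta(T^\zeta)=\bar\zeta\,\mu(z^2)+O(|\zeta|^2)+O(y^2).
\]
If $C_1$ and then $p$ are large, the left side maps the disk $|\zeta|\le C_1y^2$ continuously into itself. By Brouwer's theorem there is a $\zeta$ with $\mu_\zeta(T^\zeta)=0$.

For this $\zeta$, inequality \eqref{eq:trace} and Proposition~\ref{prop:fields} give
\[
 \lambda(P)\ge\frac{\mu_\zeta(|T^\zeta|^2)}{\E(T^\zeta)}\ge\frac j{1-y^4|\eps(\zeta)|^2}\ge j+y^4|\eps(\zeta)|^2 .
\]
Thus $\lambda(P)\ge j$. If $P$ has exactly $p$ strictly convex vertices, the numbers $(1+\eps_l(\zeta))/p$ are the harmonic measures $\omega_l(o)$ for some $o\in P$. Then $|\eps(\zeta)|^2\ge\mathcal A(P)$, which proves Theorem~\ref{thm:stab}.

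If $\lambda(P)=j$, then $\eps(\zeta)=0$ and $\mu_\zeta(|T^\zeta|^2)=j$. So the density of $\mu_\zeta$ is a rotation of $w$. The density determines the prevertices and the exponents $b_\xi$, and hence $P$ is similar to $R_p$. The assertions about $J$ follow from $2\pi/J(P)\ge\lambda(P)$ and $2\pi/J(R_p)=j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By the min--max principle, $J$ and $\lambda$ are continuous under bi-Lipschitz maps of the plane whose constants tend to $1$.

For (i), replace one side of $R_p$ by a concave chain with $q$ reflex vertices, and let the slopes of the chain tend to zero. Then $J$ tends to $J(R_p)$, while Theorem~\ref{thm:main} gives strict inequality for each such polygon and for every other member of the class.

In (ii), every competitor has at most $N-1$ strictly convex vertices, and $R_{N-1}$ is itself a competitor.

For (iii), the convex hull of $P$ has at most $p$ vertices, no smaller area and no larger perimeter. The polygonal isoperimetric inequality gives $|\partial P|^2/|P|\ge|\partial R_p|^2/|R_p|$, and we combine this with Theorem~\ref{thm:main}.

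For (iv), inscribe polygons whose vertices include the endpoints of the arcs and whose mesh tends to zero. Only those endpoints can be strictly convex vertices. Linear interpolation in arc length maps $\partial\Omega$ onto these polygons, and it differs from the identity by a map whose Lipschitz constant tends to zero. Extend this difference to the plane by Kirszbraun's theorem, apply Theorem~\ref{thm:main}, and pass to the limit.
\end{proof}

\section*{Statement on the use of AI tools}
This paper was written by an AI system. No step of the proofs depends on machine computation.

\end{document}
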